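\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\N{\mathbb N}
\def\h{\mathcal H}
\def\cC{\mathcal C}
\def\cM{\mathcal M}
\def\cP{\mathcal P}

\title[From Lipschitz Images to Equivalence by One Minimization]{From Lipschitz Images to Lipschitz Equivalence of Dust-like Self-similar Sets by One Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
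Let $K,F\subset\R^d$ be dust-like self-similar sets of equal dimension $s$, and suppose that a Lipschitz image of $K$ meets $F$ in positive $\h^s$-measure. Ruan and Xiao proved that (1) $F$ is a Lipschitz image of $K$; (2) the two sets are Lipschitz equivalent when $F$ is homogeneous; (3) they need not be equivalent in general. We give a short, self-contained proof. Statements (1) and (2) come from minimizing a single functional, with no density, covering or martingale theorem. The same argument gives the multiplicative relations of Falconer and Marsh between the contraction ratios, without any homogeneity or commensurability assumption. For (3) we write down a surjection explicitly.
\end{abstract}
\maketitle

\section{Introduction}

A basic problem about self-similar sets is to decide when two of them are \emph{Lipschitz equivalent}, that is, related by a Lipschitz bijection with Lipschitz inverse. The attractor $K$ of an iterated function system (IFS) $\Phi=\{\varphi_i\}_{i\in I}$ of finitely many contracting similitudes of $\R^d$ is \emph{dust-like} if $\#I\geq2$ and the sets $\varphi_i(K)$ are pairwise disjoint. It is \emph{homogeneous} if the $\varphi_i$ all have the same ratio. Throughout, $K$ and $F$ are dust-like sets of the same Hausdorff dimension $s$, generated by $\Phi$ and by $\Psi=\{\psi_j\}_{j\in J}$, with ratios $\{r_i\}_{i\in I}$ and $\{\lambda_j\}_{j\in J}$.

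Falconer and Marsh~\cite{FM92} found that Lipschitz equivalence imposes algebraic relations on these ratios. Rao, Ruan and Wang~\cite{RRW12} settled several classes of ratios, and Xi and Xiong~\cite{XX21} classified the \emph{commensurable} systems, whose ratios are integer powers of one number. For one-sided hypotheses, Deng, Wen, Xiong and Xi~\cite{DWXX11} showed that a bi-Lipschitz embedding of $K$ into $F$ is enough for equivalence. Balka and Keleti~\cite{BK24} showed that a Lipschitz surjection $K\to F$ is enough when $K$ is homogeneous.

Balka and Keleti asked whether surjectivity can be relaxed to an image of positive measure, and whether homogeneity can be dropped. Both questions were answered by Ruan and Xiao in the next two theorems, which we reprove here.

\begin{theorem}[{\cite[Theorem 1.3]{RX25}}]\label{thm:main1}
Suppose that
\begin{equation}\label{eq:hyp}
\h^s(f(K)\cap F)>0\quad\text{for some Lipschitz map } f:K\to\R^d.
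\end{equation}
Then some Lipschitz map sends $K$ onto $F$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.4 and Theorem 1.5]{RX25}}]\label{thm:main2}
\leavevmode
\begin{enumerate}
\item If \eqref{eq:hyp} holds and one of $K,F$ is homogeneous, then $K$ and $F$ are Lipschitz equivalent.
\item There are dust-like sets $K,F$ of equal dimension which are not Lipschitz equivalent, although $F$ is a Lipschitz image of $K$.
\end{enumerate}
\end{theorem}

Part (1) contains the theorem of Balka and Keleti, which we do not use. We derive it from the following statement. Its conclusion is the multiplicative condition obtained in~\cite{FM92} for Lipschitz equivalent sets.

\begin{theorem}\label{thm:main3}
If \eqref{eq:hyp} holds, then each $r_i$ has a positive integer power that is a product of $\lambda_j$'s, and each $\lambda_j$ has a positive integer power that is a product of $r_i$'s.
\end{theorem}

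The proof in~\cite{RX25} has three stages. A density theorem, a Vitali covering and a counting argument first produce a surjection onto $F$ from finitely many scaled copies of $K$. Next, a surjection whose domain has least mass is shown to be measure-linear and almost injective. Finally, Szemer\'edi's theorem is used to show that the image of each cell contains a cell of comparable size. The closest later work is by G\'asp\'ar~\cite{Gas26}. He treats graph-directed sets and proves that, if one system is commensurable, a surjection exists exactly when the two are jointly commensurable. He replaces the counting argument by martingale convergence, following an approach that he credits to Wang, and he proves the statement about cells without homogeneity. His route still passes through a density theorem, a minimal surjection and that statement about cells.

Our proof needs neither the first stage nor the last. We consider all finite families of Lipschitz maps $K\to F$, whether or not their images cover $F$, and minimize
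\[
(\text{sum of the Lipschitz bounds})-\Lambda\cdot(\text{measure covered})
\]
for a large constant $\Lambda$. This quantity is the average of its values on the blow-ups of the family, so all blow-ups of a minimizer are minimizers. None of them can be empty, and therefore a minimizer covers $F$. No map in a minimizer is redundant, so each covers some cell alone. That cell gives Theorem~\ref{thm:main1}. It also determines the Lipschitz bound of the map, so that only finitely many bounds occur in minimizers. Theorem~\ref{thm:main3} then follows from the pigeonhole principle.

Several ingredients are borrowed. Blowing up Lipschitz maps with large images is a theme of David and Semmes~\cite{DS97}. Minimizing mass over finitely many copies of $K$, averaging over blow-ups to get measure linearity, and pigeonholing along a constant sequence all come from~\cite{RX25}. Treating the copies as abstract disjoint spaces is done in~\cite{Gas26}, and trading a constraint for a penalty is a standard variational device. What we add is the penalized functional and the finiteness argument in Proposition~\ref{prop:finite}. For Theorem~\ref{thm:main2}(2) we take the pair of sets given in~\cite{Gas26}, where its properties are deduced from the general theorems of~\cite{Gas26} and~\cite{XX21}. We check both properties directly.

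Section 2 sets up the coding and proves two known lemmas. Section 3 studies the minimizers and proves Theorem~\ref{thm:main1}. Section 4 proves Theorems~\ref{thm:main3} and~\ref{thm:main2}(1), and Section 5 gives the example.

\medskip
\noindent{\bf Notation.} $I^*$ is the set of finite words over $I$, including the empty word. The length of a word $u$ is $|u|$, concatenation is written $ux$, and $x\wedge x'$ is the longest common prefix of $x$ and $x'$. The same notation is used over $J$.

\section{Preliminaries}

Put $p_i:=r_i^s$ and $q_j:=\lambda_j^s$, so that $\sum_ip_i=\sum_jq_j=1$ by the dimension formula~\cite{Hut81}. For words, $r_u$, $p_u$ and $q_w$ denote the products over the letters. We identify $K$ with $I^\N$ and $F$ with $J^\N$ through the coding maps. The \emph{cell} $K_u$ consists of the sequences beginning with $u$, and $F_w$ is defined likewise. Let $\mu$ and $\nu$ be the Bernoulli measures with $\mu(K_u)=p_u$ and $\nu(F_w)=q_w$. A $\nu$-null set can be covered by cells with $\sum q_w$ arbitrarily small, so it is $\h^s$-null.

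We use the metrics
\[
\rho(x,x'):=p_{x\wedge x'}\ \text{ on } K,\qquad \rho(y,y'):=q_{y\wedge y'}\ \text{ on } F
\]
for distinct points. The Euclidean distance satisfies
\[
r_{x\wedge x'}\min_{i\neq i'}\dist(K_i,K_{i'})\leq |x-x'|\leq r_{x\wedge x'}\diam(K),
\]
and similarly on $F$. So on both sets $\rho$ is comparable to the $s$-th power of the Euclidean distance, and passing to $\rho$ does not change which maps between subsets of $K$ and $F$ are Lipschitz. From now on, distances and Lipschitz constants refer to $\rho$. Cells are balls:
\begin{equation}\label{eq:ball}
F_w=\{y'\in F:\rho(y,y')\leq q_w\}\quad\text{for every } y\in F_w,
\end{equation}
and likewise in $K$.

For $\delta>0$, let $I(\delta)$ be the set of words $u\in I^*$ such that $p_u\leq\delta$ and no proper prefix of $u$ has this property. Define $J(\delta)$ in the same way. The cells $K_u$, $u\in I(\delta)$, form a finite partition of $K$. If $\delta\geq1$, only the empty word occurs. If $\delta<1$, then $\theta\delta<p_u\leq\delta$ for $u\in I(\delta)$, where $\theta:=\min_ip_i$.

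The first lemma rests on the familiar retraction of an ultrametric space onto a compact subset (see \cite[Section 5]{BK24}).

\begin{lemma}\label{lem:start}
If \eqref{eq:hyp} holds, there is a $1$-Lipschitz map $g:K\to F$ with $\nu(g(K))>0$.
\end{lemma}
\begin{proof}
The set $Z:=f^{-1}(F)$ is closed and non-empty. Choose $z_u\in K_u\cap Z$ whenever this intersection is non-empty. Let $R(x):=x$ for $x\in Z$. For $x\notin Z$ let $R(x):=z_u$, where $u$ is the longest prefix of $x$ such that $K_u$ meets $Z$. If a cell meets $Z$, then $R$ maps it into itself; otherwise $R$ is constant on it. Hence $R$ is $1$-Lipschitz, and $f\circ R:K\to F$ is a Lipschitz map with image $f(K)\cap F$. For large $n$, all the maps $x\mapsto f(R(ux))$ with $u\in I^n$ are $1$-Lipschitz. Their images cover $f(K)\cap F$, so one of them has positive $\nu$-measure.
\end{proof}

The second lemma is essentially in \cite[Section 7]{BK24}; see also~\cite{RRW12}.

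\begin{lemma}\label{lem:equiv}
If all $p_i$ and $q_j$ are rational powers of one integer $N\geq2$, then $K$ and $F$ are Lipschitz equivalent.
\end{lemma}
\begin{proof}
We may assume that $N$ is not a perfect power. Let $\tau$ be an automorphism of the Galois closure of $\Q(p_i:i\in I)$ in $\mathbb C$. Some positive power of $p_i$ is rational, so $|\tau(p_i)|=p_i$. Also $\sum_i\tau(p_i)=1=\sum_ip_i$. Equality in the triangle inequality forces $\tau(p_i)=p_i$ for all $i$, so every $p_i$ is rational. The exponents in the prime factorization of $N$ have greatest common divisor $1$, and hence $p_i=N^{-k_i}$ with $k_i$ a positive integer.

Lay intervals of lengths $p_i$ side by side in $[0,1]$, in non-increasing order of length. Each is then an $N$-adic interval. Their addresses $c_i\in\{0,\ldots,N-1\}^{k_i}$ define cylinders that partition $\Sigma:=\{0,\ldots,N-1\}^\N$, as in Kraft's construction of prefix codes. So $i_1i_2\cdots\mapsto c_{i_1}c_{i_2}\cdots$ is a bijection $K\to\Sigma$. If $x\wedge x'=u$, the images of $x$ and $x'$ have a longest common prefix of length between $\log_N(1/p_u)$ and $\log_N(1/p_u)+\max_ik_i$. The bijection is therefore bi-Lipschitz for the metric $N^{-|z\wedge z'|}$ on $\Sigma$. The same argument applies to $F$.
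\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}

In this section and the next we assume~\eqref{eq:hyp}. Take $g$ from Lemma~\ref{lem:start} and fix $\Lambda>1/\nu(g(K))$.

\subsection{Families and their blow-ups}

A \emph{piece} is a pair $(a,f)$ where $a\in[\theta,1]$ and $f:K\to F$ satisfies $\rho(f(x),f(x'))\leq a\rho(x,x')$ for all $x,x'$. We call $a$ its \emph{weight}. By the Arzel\`a--Ascoli theorem, the set $\cP$ of pieces is compact, the maps being given the uniform topology. A \emph{family} is a finite list $\cC=((a_t,f_t))_{t=1}^n\in\cP^n$ with $n\geq0$. Set
\[
W(\cC):=\sum_{t=1}^n a_t,\qquad U(\cC):=\bigcup_{t=1}^n f_t(K),\qquad E(\cC):=W(\cC)-\Lambda\,\nu(U(\cC)).
\]

Let $w\in J^*$, let $(a,f)$ be a piece, and let $u\in I(q_w/a)$. Then $ap_u/q_w\in[\theta,1]$. (When $q_w/a\geq1$, the word $u$ is empty and $\theta\leq a\leq a/q_w\leq1$.) The diameter of $f(K_u)$ is at most $ap_u\leq q_w$, so by~\eqref{eq:ball} this set either lies in $F_w$ or misses $F_w$. If it lies in $F_w$, define $f_{u,w}:K\to F$ by
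\[
f(ux)=w\,f_{u,w}(x).
\]
Prefixing $u$ multiplies distances by $p_u$, and prefixing $w$ multiplies them by $q_w$. Hence $(ap_u/q_w,\,f_{u,w})$ is again a piece.

The \emph{blow-up} $\cC^w$ is the list, in any order, of all pieces obtained in this way from the pieces of $\cC$. The retained cells $K_u$ partition $f^{-1}(F_w)$, so
\begin{equation}\label{eq:blowup}
q_wW(\cC^w)=\sum_{t=1}^n a_t\,\mu(f_t^{-1}(F_w)),\qquad U(\cC^w)=\{y\in F: wy\in U(\cC)\}.
\end{equation}
In particular $q_w\nu(U(\cC^w))=\nu(U(\cC)\cap F_w)$. Summing over the words of a given length gives
\begin{equation}\label{eq:average}
E(\cC)=\sum_{w\in J^k}q_wE(\cC^w),\qquad k\geq0.
\end{equation}

\subsection{Minimizers}

\begin{proposition}\label{prop:min}
The functional $E$ attains its minimum. The set $\cM$ of minimizers is a compact subset of the disjoint union $\bigsqcup_{1\leq n\leq\Lambda/\theta}\cP^n$. Moreover, there is $m>0$ such that every $\cC=((a_t,f_t))_{t=1}^n\in\cM$ has the following properties.
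\begin{enumerate}
\item $\cC^w\in\cM$ for all $w\in J^*$.
\item $U(\cC)=F$, and $\sum_ta_t\,\mu(f_t^{-1}(F_w))=mq_w$ for all $w\in J^*$.
\item For each $t$, some cell of $F$ lies in $f_t(K)$ and misses $f_{t'}(K)$ for all $t'\neq t$.
\end{enumerate}
\end{proposition}
\begin{proof}
The family consisting of $(1,g)$ alone has $E<0$. Any family with $E<0$ is non-empty and has $W<\Lambda$, so it has at most $\Lambda/\theta$ pieces. It therefore suffices to minimize over the compact space in the statement. If $\cC_k\to\cC$ in this space, then $W(\cC_k)\to W(\cC)$, and every neighborhood of the closed set $U(\cC)$ contains $U(\cC_k)$ for large $k$. Thus $\limsup_k\nu(U(\cC_k))\leq\nu(U(\cC))$, and $E$ is lower semicontinuous. It follows that $E$ has a minimum $e<0$ and that $\cM$ is compact.

(1) By~\eqref{eq:average}, $e$ is an average, with positive coefficients, of the numbers $E(\cC^w)\geq e$, $w\in J^k$. So they all equal $e$.

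(2) By (1), no blow-up of $\cC$ is empty, so $U(\cC)$ meets every cell of $F$. Being closed, it equals $F$. Consequently every minimizer has total weight $m:=e+\Lambda$, which is positive. Apply this to $\cC^w$ and use~\eqref{eq:blowup}.

(3) The open set $F\setminus\bigcup_{t'\neq t}f_{t'}(K)$ is non-empty, since otherwise deleting the $t$-th piece would lower $E$ by $a_t$. So it contains a cell, and this cell lies in $f_t(K)$ by (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Proposition~\ref{prop:min}(3) provides a Lipschitz map $f_1:K\to F$ whose image contains a cell $F_w$. Define $\pi:F\to F$ by $\pi(wy):=y$ on $F_w$, and let $\pi$ be constant off $F_w$. By~\eqref{eq:ball}, $\pi$ is $q_w^{-1}$-Lipschitz. Then $\pi\circ f_1$ is a Lipschitz map of $K$ onto $F$.
\end{proof}

\section{Lipschitz equivalence via finiteness of the weights}

All the algebraic information comes from one observation.

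\begin{proposition}\label{prop:finite}
The set $S$ of all weights of pieces of minimizers is finite.
\end{proposition}
\begin{proof}
The set $\cM$ is compact and is invariant under reordering of pieces. So it is enough to show that the first weight is a locally constant function on $\cM$.

Let $\cC=((a_t,f_t))_{t=1}^n\in\cM$, and take a cell $F_w$ from Proposition~\ref{prop:min}(3) with $t=1$. Suppose that $((a'_t,f'_t))_{t=1}^n\in\cM$ and that each $f'_t$ is within uniform distance $q_w$ of $f_t$. By~\eqref{eq:ball}, $(f'_t)^{-1}(F_w)=f_t^{-1}(F_w)$ for every $t$, and this set is empty for $t\neq1$. Applying Proposition~\ref{prop:min}(2) to both families, we get
\[
a_1\,\mu(f_1^{-1}(F_w))=mq_w=a'_1\,\mu(f_1^{-1}(F_w)).
\]
Since $mq_w>0$, this gives $a'_1=a_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Let $(a,f)$ be a piece of some $\cC\in\cM$, and let $x\in K$. Write $w_k$ for the prefix of $f(x)$ of length $k$, and $u_k$ for the prefix of $x$ that belongs to $I(q_{w_k}/a)$. The set $f(K_{u_k})$ meets $F_{w_k}$, so $ap_{u_k}/q_{w_k}$ is a weight in the minimizer $\cC^{w_k}$ and hence belongs to $S$. By Proposition~\ref{prop:finite}, two of these weights coincide, say for $k<\ell$. Then
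\[
p_{u_\ell}/p_{u_k}=q_{w_\ell}/q_{w_k}<1.
\]
Thus $p_u=q_w$ for a non-empty block $u$ of $x$ and a non-empty block $w$ of $f(x)$.

Choosing $x=iii\cdots$ shows that a positive integer power of $p_i$ is a product of $q_j$'s. Since $U(\cC)=F$, we may instead choose the piece and the point so that $f(x)=jjj\cdots$. This shows that a positive integer power of $q_j$ is a product of $p_i$'s. Take $s$-th roots to finish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}(1)]
If $F$ is homogeneous, then $q_j=1/\#J$ for all $j$, and Theorem~\ref{thm:main3} makes every $p_i$ a rational power of $\#J$. If $K$ is homogeneous, then in the same way all $p_i$ and $q_j$ are rational powers of $\#I$. In both cases Lemma~\ref{lem:equiv} applies.
\end{proof}

\section{A counterexample without homogeneity}

The following example proves Theorem~\ref{thm:main2}(2). The ratios are G\'asp\'ar's~\cite{Gas26}. The proof of inequivalence is a special case of known arguments: local measure linearity of bi-Lipschitz maps goes back to Cooper and Pignataro~\cite{CP88} (see also \cite[Lemma 2.4]{RRW12}), and the ring used as an invariant is that of Xi and Xiong~\cite{XX21}.

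\begin{example}
Let $K,F\subset\R$ be dust-like sets with ratios
\[
r_1=\tfrac12,\quad r_2=\tfrac14\qquad\text{and}\qquad \lambda_1=\cdots=\lambda_4=\tfrac18,\quad\lambda_5=\tfrac1{64}.
\]
Such sets exist because each list has sum less than $1$. Put $p:=(\sqrt5-1)/2$ and $q:=p^3=\sqrt5-2$. Since $p+p^2=1=4q+q^2$, both sets have the dimension $s$ given by $2^{-s}=p$, and
\[
p_1=p,\quad p_2=p^2,\qquad q_1=\cdots=q_4=q,\quad q_5=q^2.
\]

\smallskip
\emph{A Lipschitz surjection.} Define injections $T_1,\ldots,T_5:K\to K$ by
\begin{gather*}
T_1(x)=111x,\qquad T_2(x)=12x,\qquad T_3(x)=21x,\qquad T_5(x)=222x,\\
T_4(1x)=112x,\qquad T_4(2x)=221x.
\end{gather*}
The cells with addresses $111,112,12,21,221,222$ partition $K$, so the five sets $T_j(K)$ do too. By inspection, $T_j$ maps every cell $K_u$ with $u$ non-empty onto a cell of mass $q_jp_u$.

For $w=j_1\cdots j_k$ put $T_w:=T_{j_1}\circ\cdots\circ T_{j_k}$. The sets $T_w(K)$, $w\in J^k$, partition $K$, and these partitions refine one another as $k$ grows. Each $T_w(K)=T_w(K_1)\cup T_w(K_2)$ is a union of two cells, of masses $q_wp$ and $q_wp^2$.

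Let $G(x)$ be the unique $y\in F$ such that $x\in T_w(K)$ for all prefixes $w$ of $y$. Nested non-empty compact sets have a common point, so $G$ is onto. Suppose that $G(x)\neq G(x')$. Let $w:=G(x)\wedge G(x')$, and let $j$ be the letter following $w$ in $G(x)$. Then $T_{wj}(K)$ contains $x$ but not $x'$. So $x$ lies in a cell of mass at least $q_wq_jp^2\geq p^8q_w$ that does not contain $x'$. Hence
\[
\rho(x,x')\geq p^8q_w=p^8\rho(G(x),G(x')),
\]
and $G$ is Lipschitz.

\smallskip
\emph{No Lipschitz equivalence.} Suppose that $h:K\to F$ is a bijection and that $h$ and $h^{-1}$ are $C$-Lipschitz, where $C>1$. For $u\in I^*$ set $D(u):=\nu(h(K_u))/p_u$. The smallest cell containing $h(K_u)$ has mass equal to the diameter of $h(K_u)$, so $D(u)\leq C$. Points of $h(K_u)$ are at distance more than $p_u/C$ from points of its complement. Therefore $h(K_u)$ is a union of cells $F_w$ with $w\in J(p_u/C)$. For each of these, $q_w/p_u$ is an integer power of $p$ in $[q^2/C,1/C]$. So $D(u)$ is a sum of at most $C^2/q^2$ numbers from a fixed finite set, and $D$ takes only finitely many values.

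Choose $u$ at which $D$ is largest. Since $D(v)=pD(v1)+p^2D(v2)$ for every word $v$, we have $D=D(u)$ on all extensions of $u$. Thus $\nu(h(V))=D(u)\mu(V)$ for every clopen $V\subset K_u$.

The masses of the clopen subsets of $K_u$ generate the additive group $p_u\Z[p]$. The masses of the clopen subsets of $h(K_u)$ lie in $\Z[q]$ and include all sufficiently high powers of $q$. As $q^n=q^n(4q+q^2)^k$ for all $n,k\geq0$, they generate $\Z[q]$. Since $h$ is a homeomorphism, we conclude that
\[
\Z[q]=D(u)\,p_u\,\Z[p].
\]
The right side is closed under multiplication by $p$, and the left side contains $1$. So $(\sqrt5-1)/2=p\in\Z[q]=\Z[\sqrt5]$, which is false.
\end{example}

\end{document}
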